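# A short proof of Li's theorem on Cauchy and Poisson transforms for right-angled Artin monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Li proved that the weak Brehmer condition makes the Cauchy transform of a representation of a right-angled Artin monoid bounded. He deduced a Poisson transform and a characterization of $*$-regular dilation. We obtain his estimate, with its sharp constant, by comparing one coefficient in an identity of formal power series. We then give complete proofs of the Poisson and dilation statements, without using the earlier dilation theorems for these monoids.

## 1. Introduction

### Notation

Let $\Gamma$ be a simple graph on $\{1,\dots,n\}$, $n\ge 1$. Its right-angled Artin monoid is
$$M=\langle e_1,\dots,e_n : e_ie_j=e_je_i \text{ whenever } ij \text{ is an edge}\rangle .$$
Write $|p|$ for the number of letters in $p\in M$. The letters $U,W,Q$ always denote cliques of $\Gamma$, including the empty clique, and $\omega$ is the largest size of a clique. Put $e_U=\prod_{i\in U}e_i$. Let $N(W)$ be the set of vertices adjacent to every vertex of $W$; it is disjoint from $W$.

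A *$\Gamma$-family* is a tuple of contractions $T_1,\dots,T_n$ on a Hilbert space $\mathcal H$ such that $T_iT_j=T_jT_i$ for every edge $ij$. It defines a unital representation $p\mapsto T_p$ of $M$, and we write $T_U$ for $T_{e_U}$. For a set $F$ of vertices and $m\geq 0$, put
$$Z(F)=\sum_{U\subseteq F}(-1)^{|U|}T_UT_U^*,\qquad \Delta(t)=\sum_U(-t)^{|U|}T_UT_U^*,\qquad S_m=\sum_{|p|=m}T_pT_p^* .$$
We use three conditions from [L25].

- **(B)** *Brehmer's condition:* $Z(N(W))\ge0$ for every clique $W$.
- **(WB)** *The weak Brehmer condition:* for each $j$, the $\Gamma_j$-family $(T_i)_{i\in\Gamma_j}$ satisfies (B). Here $\Gamma_1,\dots,\Gamma_k$ are the subgraphs that $\Gamma$ induces on the connected components of its complement.
- **(P)** *Popescu's property:* there is $\rho\in[0,1)$ such that $\Delta(r^2)\ge0$ for $\rho<r<1$.

The monoid $M$ is cancellative, and $pM\cap qM$ is either empty or equal to $sM$ for a unique $s\in M$ [CL]. The left regular representation on $\ell^2(M)$ is given by $\lambda_p\delta_q=\delta_{pq}$. Since $\lambda_p\lambda_p^*$ is the projection onto $\ell^2(pM)$,
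$$\lambda_p^*\lambda_q=\begin{cases}\lambda_{p^{-1}s}\lambda_{q^{-1}s}^*&\text{if } pM\cap qM=sM,\\ 0&\text{if } pM\cap qM=\emptyset.\end{cases}\tag{1}$$
Hence the operators $\lambda_p\lambda_q^*$ span a dense subspace of $C^*_\lambda(M)=C^*(\lambda_p:p\in M)$.

A *$*$-regular dilation* of $T$ is an isometric representation $V$ of $M$ on a Hilbert space $\mathcal K\supseteq\mathcal H$ such that
$$P_{\mathcal H}V_p^*V_q|_{\mathcal H}=\begin{cases}T_{p^{-1}s}T_{q^{-1}s}^*&\text{if } pM\cap qM=sM,\\ 0&\text{if } pM\cap qM=\emptyset.\end{cases}\tag{2}$$

### The theorem

**Theorem** (Li [L25, Lemma 4.3, Theorems 4.4 and 5.7, Corollary 5.8]). *Let $T$ be a $\Gamma$-family.*

**(a)** *If $T$ satisfies (WB), then $S_m\le\binom{m+\omega-1}{m}I$ for all $m\ge0$. Consequently, for $0\le r<1$, the Cauchy transform*
$$C_r:\mathcal H\to\ell^2(M)\otimes\mathcal H,\qquad C_rh=\sum_{p\in M}\delta_p\otimes r^{|p|}T_p^*h,$$
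*is bounded, with $\|C_r\|^2\le(1-r^2)^{-\omega}$.*

**(b)** *If $T$ satisfies (WB) and (P), then $K_r=(I\otimes\Delta(r^2)^{1/2})C_r$ is an isometry for $\rho<r<1$. The Poisson transform*
$$\Phi(a)=\lim_{r\to1^-}K_r^*(a\otimes I)K_r$$
*exists in norm for every $a\in C^*_\lambda(M)$. It is unital and completely positive, hence completely contractive, and $\Phi(\lambda_p\lambda_q^*)=T_pT_q^*$. In particular, $\Phi(\lambda_p)\Phi(\lambda_q)=\Phi(\lambda_{pq})$.*

**(c)** *$T$ has a $*$-regular dilation if and only if it satisfies (WB) and (P).*

### Previous work

Popescu [Po] constructed the two transforms for complete multipartite graphs, that is, for commuting row contractions. Li [L17, L19] characterized $*$-regular dilation by positivity conditions extending those of Brehmer [Br].

For general $\Gamma$, the only proof of the theorem that I know is the one in [L25]. Its main difficulty is the bound on $S_m$ under (B), which takes three steps there.

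1. Results of [L17, L19] upgrade (B) to a Brehmer inequality for every finite subset of $M$.
2. An inclusion–exclusion count of set covers gives $\sum_{p\in A}T_pT_p^*\le c_AI$ for finite $A\subseteq M$. Here $c_A$ is the largest size of a subset of $A$ with a common right multiple [L25, Lemma 4.1].
3. A double induction on $m$ and $\omega$ computes $c_A$ for $A=\{p:|p|=m\}$ [L25, Lemma 4.3].

The necessity in (c) is quoted from the earlier papers.

### What is new

The contribution of this note is a proof of (a) that needs none of these three steps. Under (B), the binomial theorem shows that $(1-t)^{-\omega}\Delta(t)$ has positive coefficients. Inserting this series into the Cartier–Foata identity gives an exact formula, (6) below, that expresses $\binom{m+\omega-1}{m}I-S_m$ as a sum of positive operators. Only the finitely many inequalities in (B) are used.

The Cartier–Foata identity is not an additional ingredient, since [L25, Lemma 5.2] already needs it for the Poisson kernel. We use it earlier, as a formal identity, before any convergence is known.

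The passage from (B) to (WB) and the Poisson kernel argument follow [Po, L25], and are included in full. The necessity in (c) is proved directly. Beyond basic operator theory, we quote only the common-multiple property of $M$ stated above and Stinespring's theorem. Neither is used for (a).

## 2. Two identities

We first recall a standard fact about words.

**Lemma 1.** *The monoid $M$ is cancellative. For each $q\in M$ there is a clique $R(q)$, empty exactly when $q=1$, such that*
$$q\in Me_U\iff U\subseteq R(q).$$

*Proof.* Two words represent the same element exactly when they are related by a sequence of swaps $e_ie_j\leftrightarrow e_je_i$, with $ij$ an edge. If two words differ by one swap, deleting the last $e_i$ from each leaves words that are equal or differ by one swap. This gives right cancellation, and left cancellation is symmetric.

Given a word for $q$, let $R(q)$ be the set of $i$ such that $e_i$ occurs and its last occurrence is followed only by letters whose vertices are adjacent to $i$. Swaps do not change this set. It contains the vertex of the last letter if $q\neq1$. It is a clique, because one of any two last occurrences follows the other.

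If $U\subseteq R(q)$, the last occurrences of the $e_i$, $i\in U$, can be swapped to the end one after another, so $q\in Me_U$. Conversely, a word for $q$ ending in $e_U$ shows that $U\subseteq R(q)$. ∎

The mirror image of Lemma 1 gives
$$e_UM\cap e_WM=\begin{cases}e_{U\cup W}M&\text{if }U\cup W\text{ is a clique},\\ \emptyset&\text{otherwise.}\end{cases}\tag{3}$$

**Lemma 2.** *For every $\Gamma$-family, the following hold as identities of formal power series in a scalar variable $t$:*
$$\sum_{p\in M}t^{|p|}\,T_p\,\Delta(t)\,T_p^*=I,\tag{4}$$
$$\Delta(t)=\sum_W(1-t)^{|W|}\,T_W\,Z(N(W))\,T_W^*.\tag{5}$$

*Proof.* Expand the left side of (4) and collect the pairs $(p,U)$ with $pe_U=q$. By Lemma 1, there is exactly one such pair for each $U\subseteq R(q)$, and there are no others. The left side is therefore
$$\sum_{q\in M}t^{|q|}\,T_qT_q^*\sum_{U\subseteq R(q)}(-1)^{|U|}.$$
The inner sum vanishes unless $q=1$. This proves (4).

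For (5), substitute
$$(-t)^{|U|}=\big((1-t)-1\big)^{|U|}=\sum_{W\subseteq U}(1-t)^{|W|}(-1)^{|U\setminus W|}$$
into the definition of $\Delta(t)$. The cliques containing $W$ are exactly the sets $U=W\sqcup U'$ with $U'$ a clique in $N(W)$, and then $T_U=T_WT_{U'}$. Summing over $U'$ gives (5). ∎

Identity (4) is the inversion formula of Cartier and Foata [CF], applied to the maps $X\mapsto T_iXT_i^*$. Identity (5) is the Taylor expansion of $\Delta$ at $t=1$. In the scalar case, the quantities $T_WZ(N(W))T_W^*$ form the Möbius transform on cliques used by Abbes and Mairesse [AM]. A related decomposition over cliques, made inside a dilation, is used in [L17, §8] to derive (P).

## 3. The Cauchy transform: proof of (a)

**First suppose that $T$ satisfies (B).** By (5),
$$\frac{\Delta(t)}{(1-t)^{\omega}}=\sum_W\frac{T_WZ(N(W))T_W^*}{(1-t)^{\omega-|W|}}=:\sum_{j\ge0}B_jt^j .$$
Each numerator in the middle sum is positive by (B). Each series $(1-t)^{-(\omega-|W|)}$ has nonnegative coefficients, because $|W|\le\omega$. Hence $B_j\ge0$ for all $j$. Also $B_0=\Delta(0)=I$.

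Multiply (4) by $(1-t)^{-\omega}=\sum_m\binom{m+\omega-1}{m}t^m$ and compare the coefficients of $t^m$:
$$\boxed{\ \binom{m+\omega-1}{m}I\;=\;S_m+\sum_{|p|<m}T_p\,B_{m-|p|}\,T_p^*\;\ge\;S_m.\ }\tag{6}$$

**Now suppose that $T$ satisfies (WB).** Let $M_j$ and $\omega_j$ be the monoid and the clique number of $\Gamma_j$. Vertices in different $\Gamma_j$ are adjacent, so $M=M_1\times\dots\times M_k$ and $\omega=\omega_1+\dots+\omega_k$. Applying (6) to one factor at a time gives
$$\begin{aligned}
\langle S_mh,h\rangle&=\sum_{m_1+\dots+m_k=m}\ \ \sum_{p_j\in M_j,\ |p_j|=m_j}\|T_{p_k}^*\cdots T_{p_1}^*h\|^2\\
&\le\sum_{m_1+\dots+m_k=m}\ \prod_{j=1}^k\binom{m_j+\omega_j-1}{m_j}\,\|h\|^2=\binom{m+\omega-1}{m}\|h\|^2 .
\end{aligned}$$
The last equality compares coefficients in $\prod_j(1-t)^{-\omega_j}=(1-t)^{-\omega}$. Finally,
$$\|C_rh\|^2=\sum_{m\ge0}r^{2m}\langle S_mh,h\rangle\le(1-r^2)^{-\omega}\|h\|^2.$$
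This proves (a). ∎

## 4. The Poisson transform: proof of (b)

We use only (P) and the following consequence of (a):
$$\sum_{m\ge0}t^m\|S_m\|<\infty\qquad(0\le t<1).\tag{G}$$
Condition (G) by itself makes $C_r$ bounded.

The left side of (4) is the sum, over the finitely many cliques $U$, of the series
$$(-t)^{|U|}\sum_{m\ge0}t^m\sum_{|p|=m}T_pT_UT_U^*T_p^* .$$
The innermost sum lies between $0$ and $S_m$, so these series converge absolutely in norm for $0\le t<1$. We may therefore evaluate (4) at $t=r^2$. For $\rho<r<1$ this gives
$$\|K_rh\|^2=\sum_{p\in M}r^{2|p|}\langle T_p\Delta(r^2)T_p^*h,h\rangle=\|h\|^2 .$$
Thus $K_r$ is an isometry, and $\Phi_r(a)=K_r^*(a\otimes I)K_r$ is unital and completely positive. Moreover,
$$(\lambda_q^*\otimes I)K_rh=\sum_{p\in M}\delta_p\otimes r^{|qp|}\Delta(r^2)^{1/2}T_{qp}^*h=r^{|q|}K_rT_q^*h,$$
and hence
$$\Phi_r(\lambda_p\lambda_q^*)=r^{|p|+|q|}\,T_pK_r^*K_rT_q^*=r^{|p|+|q|}\,T_pT_q^* .$$

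As $r\to1^-$, the maps $\Phi_r$ therefore converge pointwise in norm on a dense subspace of $C^*_\lambda(M)$. Since they are contractions, they converge pointwise in norm on all of $C^*_\lambda(M)$. The limit $\Phi$ is unital and completely positive, and $\Phi(\lambda_p\lambda_q^*)=T_pT_q^*$. ∎

## 5. Dilation: proof of (c)

**Sufficiency.** Assume (WB) and (P). By Stinespring's theorem [St], the unital completely positive map $\Phi$ has the form $\Phi(a)=P_{\mathcal H}\pi(a)|_{\mathcal H}$, where $\pi$ is a unital $*$-representation on some $\mathcal K\supseteq\mathcal H$. Then $V_p=\pi(\lambda_p)$ is an isometric representation of $M$. Applying $\Phi$ to (1) gives (2).

**Necessity.** Let $V$ satisfy (2). As in the classical commuting case, we write each Brehmer sum as a square. For a set $F$ of vertices, define
$$X=\sum_{U\subseteq F}(-1)^{|U|}\,V_{e_U}T_U^*:\mathcal H\to\mathcal K .$$
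By (2) and (3), the operator $T_U\big(P_{\mathcal H}V_{e_U}^*V_{e_W}|_{\mathcal H}\big)T_W^*$ equals $T_{U\cup W}T_{U\cup W}^*$ if $U\cup W$ is a clique, and is $0$ otherwise. Hence
$$X^*X=\sum_{Q\subseteq F}T_QT_Q^*\sum_{U\cup W=Q}(-1)^{|U|+|W|}.$$
Each vertex of $Q$ lies in $U$ only, in $W$ only, or in both. The inner sum is therefore $(-1-1+1)^{|Q|}=(-1)^{|Q|}$, and so
$$Z(F)=X^*X\ge0\qquad\text{for every set } F \text{ of vertices}.$$
These inequalities include both (WB) and (B). By (5), condition (B) gives $\Delta(t)\ge0$ for $0\le t\le1$, and hence (P). ∎

## 6. Remarks

The dilation criterion (B), which is an input in [L25], is here a consequence of the proof. The proof also shows that (WB) can be replaced in (c) by the growth condition (G).

**Corollary.** *For a $\Gamma$-family $T$, the following are equivalent:*

1. *$T$ has a $*$-regular dilation.*
2. *$T$ satisfies (B).*
3. *$T$ satisfies (P) and (G).*

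*Proof.* The necessity argument in Section 5 shows that 1 implies 2. Under (B), formula (5) gives (P) and formula (6) gives (G), so 2 implies 3. Section 4 and the Stinespring argument use only (P) and (G), so 3 implies 1. ∎

**Sharpness.** Take $\mathcal H=\mathbb C$, with $T_i=1$ on a clique of size $\omega$ and $T_i=0$ elsewhere. Every $Z(F)$ is $0$ or $1$, and $S_m=\binom{m+\omega-1}{m}$. So both bounds in (a) are attained for every graph.

**The free case.** If $\Gamma$ has no edges, then $\omega=1$ and $B_j=I-\sum_iT_iT_i^*$ for $j\ge1$. Formula (6) becomes
$$I=S_m+\sum_{|p|<m}T_p\Big(I-\sum_iT_iT_i^*\Big)T_p^*,$$
the usual telescoping identity for a row contraction. Thus (6) extends that identity to an arbitrary graph.
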